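\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\WH}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\te}[1]{\mathrm{e}^{#1}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The reflected process without Cram\'er's condition]{Path functionals of the reflected process without Cram\'er's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a L\'evy process $X$ reflected at its running infimum, $Y^*$ the running supremum of $Y$, and $Z(x)$ the overshoot of $Y$ over the level $x$. Mijatovi\'c and Pistorius showed that, under Cram\'er's condition, $Y(t)$, $Z(x+y)$ and $Y^*(t)-x$ are asymptotically independent as $\min\{t,x,y\}\to\infty$. We prove that this holds for every L\'evy process for which the functionals are defined. For non-deterministic $X$ we show that $Y(t)$, $Z(x)$ and $\min\{Y^*(t),x\}$ become independent in total variation, uniformly in $x$, if and only if $P(X(t)>0)\to0$. We determine the rate up to a logarithmic factor in general, and up to constants if $X$ has a finite negative mean. In the Cram\'er case with finite mean it is $t^{-1}\log t$. Finally, we give necessary and sufficient conditions for the weak convergence of $Z(x)$ and identify all possible limits.
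\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A L\'evy process $X$ reflected at its running infimum describes the workload of a queue, the CUSUM statistic of sequential analysis and the drawup of an asset price. This paper concerns the joint behaviour, at large times and high levels, of three functionals of the reflected process:
\begin{equation}\label{eq:functionals}
Y(t)\doteq X(t)-\inf_{0\le s\le t}X(s),\qquad M(t,x)\doteq Y^*(t)-x,\qquad Z(x)\doteq Y(\tau(x))-x,
\end{equation}
where $Y^*(t)\doteq\sup_{0\le s\le t}Y(s)$ and $\tau(x)\doteq\inf\{t\ge0:Y(t)>x\}$. If $-X$ is a subordinator, then $Y\equiv0$ and $Z(x)$ is undefined. \emph{We exclude this case throughout}, so that $\tau(x)<\infty$ a.s.

Following Mijatovi\'c and Pistorius~\cite{MP}, we call the triplet $(Y(t),Z(x+y),M(t,x))$ \emph{asymptotically independent} if, for all $a_1,a_2,a_3\in(-\infty,\infty]$,
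\begin{multline}\label{eq:AI}
P(Y(t)\le a_1,\,Z(x+y)\le a_2,\,M(t,x)\le a_3)\\
=P(Y(t)\le a_1)\,P(Z(x+y)\le a_2)\,P(M(t,x)\le a_3)+o(1)
\end{multline}
as $t\wedge x\wedge y\to\infty$. Theorem~1 of~\cite{MP} establishes~\eqref{eq:AI}, and the weak convergence of $Z(x)$, for non-lattice processes such that
\begin{equation}\label{eq:cramer}
E[|X(1)|]<\infty,\qquad E[\te{\gamma X(1)}]=1,\qquad E[|X(1)|\te{\gamma X(1)}]<\infty\qquad\text{for some }\gamma>0.
\end{equation}
Our first result is that~\eqref{eq:AI} needs none of these hypotheses.

\begin{Thm}\label{thm:weak}
For every L\'evy process $X$ as above, the triplet $(Y(t),Z(x+y),M(t,x))$ is asymptotically independent.
\end{Thm}

Since~\eqref{eq:AI} involves only fixed thresholds, it says nothing about a component that escapes to infinity, as $Z(x)$ does when the jumps have regularly varying tails. We therefore consider a much stronger property, which is unaffected by any rescaling. With $\|\mu-\mu'\|\doteq\sup_B|\mu(B)-\mu'(B)|$, put
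\[
\Delta(t)\doteq\sup_{x>0}\big\|\Law\big(Y(t),Z(x),Y^*(t)\wedge x\big)-\Law(Y(t))\otimes\Law(Z(x))\otimes\Law(Y^*(t)\wedge x)\big\|.
\]
The maximum is censored at $x$ because the event $\{x<Y^*(t)<x+Z(x)\}$ is impossible. The censoring is harmless in~\eqref{eq:AI}, since $Y^*(t)\wedge(x+y)$ determines the event $\{M(t,x)\le a_3\}$ once $y>a_3$. Hence $\Delta(t)\to0$ implies~\eqref{eq:AI}, uniformly in the thresholds $a_3<y$, $a_1$ and $a_2$.

Let $X^*(t)\doteq\sup_{0\le s\le t}X(s)$ and $\WH T(a)\doteq\inf\{t\ge0:X(t)<-a\}$, and define
\[
\ovl\rho(t)\doteq\frac1t\int_0^tP(X(s)>0)\,\td s,\qquad
\Theta(t)\doteq\inf_{a\ge0}\Big\{P(X^*(t)>a)+\frac{E[\WH T(a)\wedge t]}{t}\Big\}\in(0,1].
\]
We write $f\asymp g$ if $f(t)/g(t)$ is bounded away from $0$ and $\infty$ for large $t$.

\begin{Thm}\label{thm:tv}
Suppose that $X$ is not a deterministic drift.

\noindent(i) As $t\to\infty$, we have $\Delta(t)\to0$ if and only if $\ovl\rho(t)\to0$.

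\noindent(ii) If $\ovl\rho(t)\to0$, there are $c>0$, depending on $X$, and an absolute constant $C$ such that
\[
c\,\Theta(t)\le\Delta(t)\le C\,\Theta(t)\log\frac{2}{\Theta(t)}\qquad\text{for all large }t.
\]
In general the logarithm cannot be replaced by any smaller power of it.

\noindent(iii) If $-\infty<E[X(1)]<0$, then
\[
\Delta(t)\asymp\Theta(t)\asymp\inf_{a\ge0}\{P(X^*(t)>a)+a/t\}.
\]
In particular $\Delta(t)\asymp t^{-1}\log t$ under~\eqref{eq:cramer}.
\end{Thm}

The condition $\ovl\rho(t)\to0$ is Spitzer's condition with parameter zero, and is equivalent to $P(X(t)>0)\to0$ (see~\cite[Ch.~7]{Doney}). It holds whenever $X$ drifts to $-\infty$. It also holds for some oscillating processes, such as the asymmetric Cauchy process with L\'evy density $c_\pm|y|^{-2}$ on $\pm y>0$, where $c_->c_+>0$. Thus $Y$ need not be positive recurrent. It is suggested heuristically in~\cite{MP} that heavy tails should destroy the independence, since a single jump may determine both the overshoot and the maximum. By Theorem~\ref{thm:tv}, in the stable case this effect is confined to the values of $Y^*(t)$ above the level being crossed. Below that level heavy tails only slow down the convergence.

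We turn to the overshoot. Let $\phi$ be the Laplace exponent of the increasing ladder-height process $H$ of $X$, and let $S\doteq\sup_{t\ge0}X(t)$. A positive function $f$ belongs to $\mathcal L^{(\alpha)}$ if $f(x+u)/f(x)\to\te{-\alpha u}$ as $x\to\infty$ for every $u$. We call $X$ \emph{lattice} if it lives on $h\ZZ$ for some $h>0$. Weak limits are understood to be finite random variables.

\begin{Thm}\label{thm:over}
(i) Let $X$ drift to $-\infty$. Then $Z(x)$ has a weak limit $Z(\infty)$ as $x\to\infty$ if and only if $x\mapsto P(S>x)$ belongs to $\mathcal L^{(\alpha)}$ for some $\alpha\in(0,\infty)$. In this case
\begin{equation}\label{eq:zinf}
E[\te{-vZ(\infty)}]=\frac{\alpha}{\alpha+v}\cdot\frac{\phi(v)}{\phi(0)},\qquad v\ge0.
\end{equation}

\noindent(ii) Let $X$ oscillate or drift to $+\infty$. Then $Z(x)$ has a weak limit if and only if $X$ is non-lattice and $E[H(1)]<\infty$. In this case $E[\te{-vZ(\infty)}]=\phi(v)/(vE[H(1)])$ for $v>0$. If $E[H(1)]=\infty$, then $Z(x)\to\infty$ in probability.
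\end{Thm}

For a non-lattice process satisfying~\eqref{eq:cramer}, Cram\'er's estimate~\cite{BD} gives $P(S>x)\sim C_\gamma\te{-\gamma x}$ with $C_\gamma>0$, and~\eqref{eq:zinf} with $\alpha=\gamma$ is the formula of~\cite{MP}. Part~(i) also covers convolution equivalent L\'evy measures of index $\alpha>0$ with $E[\te{\alpha X(1)}]<1$, by~\cite[Thm.~1.3]{DG}.

The theorems combine to give joint limit laws. Let $\WH L$ be a local time of $X$ at its infimum, $\WH\phi$ the Laplace exponent of the corresponding (strict) decreasing ladder-height process, and $\ell\doteq1/E[\WH L^{-1}(1)]$. Let $N(x)$ be the It\^o measure of the excursions above the infimum whose height exceeds $x$.

\begin{Cor}\label{cor:joint}
Let $X$ drift to $-\infty$ and let $\lambda\in(0,\infty)$.

\noindent(i) Suppose that $P(S>\cdot)\in\mathcal L^{(\alpha)}$ with $\alpha>0$. If $t\wedge y\to\infty$ and $tP(S>x)\to\lambda$, then $(Y(t),Z(x+y),M(t,x))$ converges weakly to a vector with independent components. Their laws are that of $S$, the law~\eqref{eq:zinf}, and the Gumbel law with CDF $\exp(-\lambda\ell\WH\phi(\alpha)\te{-\alpha z})$.

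\noindent(ii) Suppose that $N$ is regularly varying with index $-\beta<0$. If $t\to\infty$, $tN(x)\to\lambda$ and $w/x\to\infty$, then $(Y(t),Z(w)/w,Y^*(t)/x)$ converges weakly to a vector with independent components. Their laws are that of $S$, the Pareto law with tail $(1+z)^{-\beta}$, and the Fr\'echet law with CDF $\exp(-\lambda\ell z^{-\beta})$.
\end{Cor}

\subsection*{Outline of the proofs and related literature}
The proof in~\cite{MP} uses a law of large numbers for $\WH L$ and Laplace inversion, and gives no rate. We instead restart the reflected process shortly before time $t$ and again at time $t$. The error is controlled by Sparre Andersen's identity and by an exchangeability argument for blocks, of the kind familiar in extreme value theory~\cite{LLR}. The idea that the excursion straddling $t$ is rarely the one that crosses a high level is taken from~\cite{MP}. For first passage to rare sets in regenerative processes see~\cite{GK}. Our lower bound rests on the monotonicity of $Y$ in its starting point.

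The closest later results known to us are the following. The published version of~\cite{MP} and its random walk analogue~\cite{MPscores} keep Cram\'er's condition. The latter observes that, under this condition, the convolution of the limiting overshoot law and the stationary law is exponential. Lemma~\ref{lem:factor} below is a form of this factorisation which is valid at every level and needs no moment condition. The convergence of $Z(x)$, jointly with the undershoot, is proved in~\cite{MPbuffer} under~\eqref{eq:cramer} and for a finite positive mean. The overshoot of $X$ itself, conditioned on passage, is studied in~\cite{KKM,GMS}, where laws of the form~\eqref{eq:zinf} arise in the Cram\'er and convolution equivalent cases. Doney and Griffin~\cite{DG}, correcting and extending~\cite{DM}, compare $N(x)$ with $P(S>x)$, and we use their theorem. For large excursions with regularly varying jumps, including the Pareto limit of the large jump, see Wu and Xu~\cite{WX} and the work described there. The oscillating case of Theorem~\ref{thm:over} requires a separate argument, and Theorem~\ref{thm:weak} depends on it.

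\section{Proofs of Theorems~\ref{thm:weak}, \ref{thm:tv} and~\ref{thm:over}}

Theorem~\ref{thm:tv} is proved in Sections~\ref{sec:indep} and~\ref{sec:rate}, with two complements in the Appendix. Theorem~\ref{thm:over} is proved in Section~\ref{sec:over} and Theorem~\ref{thm:weak} in Section~\ref{sec:weak}.

\subsection{Setting and notation}

We refer to~\cite[Ch.~VI]{Bertoin} for the standard facts of fluctuation theory. Let $\nu$ be the L\'evy measure of $X$ and $\ovl\nu(x)\doteq\nu((x,\infty))$. Put $T(x)\doteq\inf\{t\ge0:X(t)>x\}$ and $K(x)\doteq X(T(x))-x$. Under $P_u$, $u\ge0$, both $X$ and $Y$ start from $u$. They coincide before $\WH T(0)$, and $Y(\WH T(0))=0$. For $0\le r\le t$ let
\[
Y_r(t)\doteq X(t)-\inf_{r\le s\le t}X(s),\qquad R[r,t]\doteq\sup_{r\le u\le v\le t}(X(v)-X(u)).
\]
Thus $Y_r$ is the reflected process restarted at time $r$, and under $P=P_0$ we have $Y^*(t)=R[0,t]$. Moreover $Y(t)=\max\{Y_r(t),Y(r)+X(t)-X(r)\}$, and once $Y_r$ and $Y$ are equal they remain so.

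By time reversal, $(Y(t),Y_{t-s}(t),X(t))$ has the law of $(X^*(t),X^*(s),X(t))$. In particular $Y(t)$ is stochastically increasing in $t$. If $X$ drifts to $-\infty$, then $Y(t)$ converges in law to $S$, and $E[\te{-vS}]=\phi(0)/\phi(v)$. Otherwise $Y(t)\to\infty$ in probability and $E[\WH T(1)]=\infty$. In all cases $\tau(x)$ has a geometrically decaying tail, and so a finite mean.

Let $G(t)\doteq\inf\{s\ge0:X^*(s)=X^*(t)\}$, which is non-decreasing in $t$. Sparre Andersen's identity states that $G(t)$ has the law of the time spent by $X$ in $(0,\infty)$ before $t$ (see~\cite[Sec.~VI.3]{Bertoin}, and~\cite[Sec.~XII.8]{Feller} for the version that covers compound Poisson processes). Hence
\begin{equation}\label{eq:G}
P(Y_{t-s}(t)\ne Y(t))=P(G(t)>s),\qquad E[G(t)]=t\,\ovl\rho(t).
\end{equation}
Write $D_t(a)\doteq E[\WH T(a)\wedge t]$. For integers $k\ge1$ the strong Markov property gives
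\begin{equation}\label{eq:sub}
\begin{gathered}
P(X^*(t)>a)^k\le P(X^*(kt)>ka),\qquad P(X^*(2t)>2a)\le2P(X^*(t)>a),\\
D_t(ka)\le kD_t(a).
\end{gathered}
\end{equation}
Finally, if $X$ is not deterministic, the Kolmogorov--Rogozin inequality yields
\begin{equation}\label{eq:conc}
\lim_{s\to\infty}\sup_{z\in\RR}P(X(s)\in[z,z+b])=0\qquad\text{for every }b\ge0.
\end{equation}

\subsection{Asymptotic independence in total variation}
\label{sec:indep}

We first show that a new maximum is unlikely to be set in a short time window.

\begin{Lemma}\label{lem:window}
For $0<s\le u$ we have $P(Y^*(u+s)>Y^*(u))\le4s/(u+s)+P(G(u)>s)$.
\end{Lemma}

\begin{proof}
Let $k\doteq\lfloor(u+s)/(2s)\rfloor\ge(u+s)/(4s)$. The variables $R_j\doteq R[u+s-2js,\,u+s-2(j-1)s]$, $1\le j\le k$, are i.i.d., and $R_j\le Y^*(u)$ for $j\ge2$. If $Y_{u-s}(u)=Y(u)$, then $Y\le R_1$ on $[u,u+s]$. If in addition $Y^*(u+s)>Y^*(u)$, then $R_1$ strictly exceeds all the other $R_j$, which has probability at most $1/k$. Now use~\eqref{eq:G}.
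\end{proof}

\begin{Prop}\label{prop:upper}
For all $s,t>0$,
\begin{equation}\label{eq:upper}
\Delta(t)\le20\,s/t+10\,P(G(2t)>s).
\end{equation}
In particular $\Delta(t)\le40\sqrt{\ovl\rho(2t)}$.
\end{Prop}

\begin{proof}
We may assume that $s\le t/2$. Fix $x>0$ and put $\beta\doteq P(G(2t)>s)$ and $\eta\doteq4s/t+\beta$. By Lemma~\ref{lem:window} and~\eqref{eq:G}, the event
\[
B\doteq\{Y^*(t+s)\ne Y^*(t-s)\}\cup\{Y_{t-s}(t)\ne Y(t)\}\cup\{Y_t(t+s)\ne Y(t+s)\}
\]
has probability at most $2\eta+2\beta$. Let $\widetilde Z$ be the overshoot of $Y_t$ over $x$. It has the law of $Z(x)$ and depends only on the increments of $X$ after time $t$. With $A\doteq\{Y^*(t-s)\le x\}$, define
\[
Y'\doteq Y_{t-s}(t),\qquad W'\doteq Y^*(t-s)\wedge x,\qquad
Z'\doteq\begin{cases}\widetilde Z&\text{on }A,\\ Z(x)&\text{on }A^c.\end{cases}
\]
On $A\setminus B$ neither $Y$ nor $Y_t$ exceeds $x$ up to time $t+s$, and afterwards they coincide, so $\widetilde Z=Z(x)$. Hence
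\begin{equation}\label{eq:couple}
(Y',Z',W')=(Y(t),Z(x),Y^*(t)\wedge x)\qquad\text{on }B^c.
\end{equation}
On $A^c$ the overshoot $Z(x)$ is determined by the path up to time $t-s$. Therefore $(Z',W')$ is a function of the increments outside $[t-s,t]$, and is independent of $Y'$. Since $\widetilde Z$ is independent of $(A,W')$, and $W'=x$ on $A^c$, we have
\begin{align*}
\Law(Z',W')-\Law(Z(x))\otimes\Law(W')
&=\big[P(Z(x)\in\cdot\,,A^c)-P(A^c)\Law(Z(x))\big]\otimes\delta_x\\
&=\big[\Law(Z')-\Law(Z(x))\big]\otimes\delta_x .
\end{align*}
By~\eqref{eq:couple} the norm of this measure is at most $P(B)$. Replacing the marginal laws of $Y'$ and $W'$ by those of $Y(t)$ and $Y^*(t)\wedge x$ costs at most $\beta+\eta$. Using~\eqref{eq:couple} once more, the total error is at most $2P(B)+\beta+\eta\le20s/t+10\beta$. The last assertion follows from Markov's inequality and~\eqref{eq:G}, with $s=t\sqrt{\ovl\rho(2t)}$.
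\end{proof}

The converse uses only the pair $(Y(t),Y^*(t))$. Taking $x>a$ in the definition of $\Delta(t)$ shows that
\begin{equation}\label{eq:cov}
\big|P(Y^*(t)>a,\,Y(t)>b)-P(Y^*(t)>a)P(Y(t)>b)\big|\le\Delta(t)\qquad\text{for all }a,b\ge0.
\end{equation}
Since $Y(t)\le Y^*(t)$, the choice $b=a$ gives
\begin{equation}\label{eq:median}
P(X^*(t)>a)=P(Y(t)>a)\le2\Delta(t)\qquad\text{if $a$ is a median of }Y^*(t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:tv}(i)]
Sufficiency is contained in Proposition~\ref{prop:upper}. Suppose that $\Delta(t)\to0$. If $X$ drifts to $-\infty$, then $\ovl\rho(t)\to0$, so assume that $X^*(t)\to\infty$. For fixed $s$, with probability tending to one, $X^*(t)$ equals the sum of the independent variables $X(s)$ and $\sup_{s\le u\le t}(X(u)-X(s))$. By~\eqref{eq:conc}, $\sup_aP(X^*(t)=a)\to0$. In view of~\eqref{eq:median}, we can therefore choose $b=b_t$ slightly below a median of $Y^*(t)$ so that
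\[
P(X^*(t)>b)\to0\qquad\text{and}\qquad P(Y^*(t)>b)\ge1/2.
\]
An increment of $X$ over a subinterval of $[0,t]$ containing $t/2$ is bounded by a sum of two variables distributed as $X^*(t/2)$. Hence, by~\eqref{eq:sub},
\[
\tfrac12\le2P(Y^*(t/2)>b)+2P(X^*(t/2)>b/2)\le2P(Y^*(t/2)>b)+2P(X^*(t)>b)^{1/2}.
\]
So $P(\tau(b)\le t/2)\ge1/5$ for large $t$. As $Y(\tau(b)+u)\ge b+X(\tau(b)+u)-X(\tau(b))$, the strong Markov property gives
\[
P(X^*(t)>b)\ge\frac1t\int_0^tP(Y(u)>b)\,\td u\ge\frac1{5t}\int_0^{t/2}P(X(u)>0)\,\td u=\frac{\ovl\rho(t/2)}{10}.
\]
Thus $\ovl\rho(t)\to0$.
\end{proof}

\subsection{Rate of convergence}
\label{sec:rate}

For the upper bound we use the inequality
\begin{equation}\label{eq:Gtail}
P(G(2t)>s)\le4P(X^*(t)>a)+P\Big(\sup_{u\le s}|X(u)|\le2a\Big).
\end{equation}
Indeed, if $G(2t)>s$, then $X$ is positive at some time in $(s,2t]$. If also $X$ leaves $[-2a,2a]$ by time $s$, then either $X^*(2t)>2a$, or $X$ rises by more than $2a$ within time $2t$ after $\WH T(2a)$. By~\eqref{eq:sub}, each alternative has probability at most $2P(X^*(t)>a)$.

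\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:tv}(ii)]
We may assume that $\Theta(t)<1/8$. Choose $a$ such that $\eta\doteq P(X^*(t)>a)+D_t(a)/t$ is at most $\min\{2\Theta(t),1/8\}$, and put $s_0\doteq8\eta t\le t$. Then $P(\WH T(4a)\ge s_0)\le D_t(4a)/s_0\le1/2$. Hence $X$ stays in $[-2a,2a]$ up to time $js_0$ with probability at most $2^{-j}$. Take $j=\lceil\log_2(1/\eta)\rceil$ and $s=js_0$. By~\eqref{eq:upper} and~\eqref{eq:Gtail}, $\Delta(t)\le160j\eta+50\eta$.
\end{proof}

\begin{Prop}\label{prop:lower}
If $\ovl\rho(t)\to0$, then $\Theta(t)=O(\Delta(t))$ as $t\to\infty$.
\end{Prop}

\begin{proof}
Throughout, $t$ is large and $\delta\doteq\Delta(t)$, which tends to zero by Proposition~\ref{prop:upper}. Let $a=a_t$ be a median of $Y^*(t)$, so that $a\to\infty$, and put
\[
\tau\doteq\tau(a),\qquad F(r)\doteq P(Y^*(r)\le a)=P(\tau\ge r),\qquad\eta\doteq D_t(a)/t.
\]
By~\eqref{eq:median} it suffices to show that $\eta=O(\delta)$.

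\emph{Step 1.} We claim that, for some $c_1>0$ depending on $X$,
\begin{equation}\label{eq:prelim}
P(X^*(t)>a/4)\to0,\qquad F(t)-F(2t)\ge c_1,\qquad\eta\to0.
\end{equation}
By~\eqref{eq:sub} and~\eqref{eq:median}, $P(X^*(t/4)>a/4)\le(2\delta)^{1/4}$. By~\eqref{eq:G}, $P(X^*(t)\ne X^*(t/4))\le4\ovl\rho(t)$. This gives the first claim.

Lemma~\ref{lem:window} with $s=t/40$ shows that $P(Y^*(39t/40)>a-1)\ge1/4$. Hence $1-F(t)\ge\frac14P(X^*(t/40)>1)$, which is bounded away from zero. Since $F(2t)\le F(t)^2$ and $F(t)\ge1/2$, the second claim follows.

After $\tau(a-1)$ the process $Y$ stays above $a/4$ at least until $X$ has fallen by more than $a/4$. Therefore
\[
\tfrac14E[\WH T(a/4)\wedge(t/40)]\le\int_0^tP(Y(u)>a/4)\,\td u\le tP(X^*(t)>a/4)=o(t),
\]
and the third claim follows from~\eqref{eq:sub}.

\emph{Step 2.} We show that
\begin{equation}\label{eq:local}
F(t-s)-F(t)\ge\frac{c_1s}{2t}-16\eta^2\qquad\text{for }0<s\le t/2.
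\end{equation}
By stationarity of increments, $F(r-s)-F(r)=P(R[s,r]\le a<R[0,r])$ for $r\ge s$. Let $r\ge t$ and suppose that $R[s,r]\le a<R[0,r]$. If $R[0,t]>a$, then $R[s,t]\le a<R[0,t]$. Otherwise $X(v)-X(u)>a$ for some $u<s$ and $v\in(t,r]$, and then
\[
X(u)<X(v)-a\le X(w)\le X(u)+a\qquad\text{for all }w\in[s,t].
\]
In that case the oscillation of $X$ on $[t/2,t]$ is at most $a$, an event of probability at most $P(\WH T(a)\ge t/4)^2\le16\eta^2$. Thus $F(r-s)-F(r)\le F(t-s)-F(t)+16\eta^2$. Summing over $r=t+js$ for $1\le j\le\lceil t/s\rceil$, and using~\eqref{eq:prelim} and $\lceil t/s\rceil\le2t/s$, we obtain~\eqref{eq:local}.

\emph{Step 3.} Apply~\eqref{eq:cov} with $b=a/2$. The strong Markov property at $\tau$ and monotonicity in the starting point give
\begin{equation}\label{eq:psi}
\delta\ge E[\psi(t-\tau);\,\tau<t],\qquad\text{where}\quad\psi(s)\doteq P_a(Y(s)>a/2)-P(X^*(t)>a/2).
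\end{equation}
Let $U\doteq\sup_{s\le u\le t}(X(u)-X(s))$. By time reversal, $\psi(s)=P(A_1)-P(A_2)$, where
\[
A_1\doteq\{\max\{X^*(s),X(s)+a\}>a/2\},\qquad A_2\doteq\{\max\{X^*(s),X(s)+U\}>a/2\}.
\]
Put $\sigma\doteq T(a/4)\wedge\WH T(a/4)\wedge t$. Then $A_2\setminus A_1\subset\{U>a\}$ and $A_1\setminus A_2\supset\{\sigma>s,\,U\le a/4\}$. By~\eqref{eq:median} and~\eqref{eq:prelim}, $\psi(s)\ge\frac12P(\sigma>s)-2\delta$. Let $\sigma'$ be a copy of $\sigma$ that is independent of $\tau$. Then~\eqref{eq:psi} and~\eqref{eq:local} yield
\begin{equation}\label{eq:sigma}
6\delta\ge P(t-\sigma'<\tau<t)\ge E[F(t-\sigma/2)-F(t)]\ge\frac{c_1E[\sigma]}{4t}-16\eta^2.
\end{equation}

\emph{Step 4.} If $T(a/4)<\WH T(a/4)\wedge t$, then either $X^*(t)>a$, or a further fall by more than $5a/4$ takes $X$ below $-a/4$. Hence
\[
D_t(a/4)\le E[\sigma]+2\delta t+5P(X^*(t)>a/4)\,D_t(a/4).
\]
By~\eqref{eq:prelim} and~\eqref{eq:sub}, $\eta t\le4D_t(a/4)\le8E[\sigma]+16\delta t$. Together with~\eqref{eq:sigma} this gives $\eta=O(\delta+\eta^2)$. As $\eta\to0$, we conclude that $\eta=O(\delta)$.
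\end{proof}

This proves the inequalities in Theorem~\ref{thm:tv}(ii). Part~(iii) is proved in Appendix~\ref{app:mean}, and the assertion about the logarithm in Appendix~\ref{app:example}.

\subsection{Limiting overshoot}
\label{sec:over}

For $u\ge0$, $x>0$ and a Borel set $B$, put
\[
q(u,x;B)\doteq P_u(T(x)<\WH T(0),\,K(x)\in B),\qquad q(u,x)\doteq q(u,x;\RR).
\]
The function $q(u,x)$ is non-decreasing in $u$, non-increasing in $x$, and equals one for $u>x$. Let $0<m\le x$. After $\tau(m)$, the process $Y$ moves like $X$ until it either crosses $x$ or, when $X$ passes below its previous infimum, starts afresh from zero. Therefore
\begin{equation}\label{eq:cycle}
P(Z(x)\in B)=\frac{E[q(Y(\tau(m)),x;B)]}{E[q(Y(\tau(m)),x)]}.
\end{equation}
The denominator is the probability that the first excursion higher than $m$ is also higher than $x$, so it equals $N(x)/N(m)$. Here, as in~\cite{DG}, an excursion ends when $X$ passes strictly below its infimum. This convention matters only for compound Poisson processes.

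\begin{Lemma}\label{lem:factor}
Let $X$ drift to $-\infty$, and let $S'$ be a copy of $S$ that is independent of $X$. For all $x>0$ and $u\ge0$,
\[
0\le P(Z(x)+S'>u)-\frac{N(x+u)}{N(x)}\le P(S>x+u).
\]
\end{Lemma}

\begin{proof}
By the preceding remark, $N(x+u)/N(x)=E[q(x+Z(x),x+u)]$. For $z\ge0$,
\[
P(z+S>u)-q(x+z,x+u)=P_{x+z}(\WH T(0)<T(x+u)<\infty).
\]
By the strong Markov property at $\WH T(0)$, this is at most $P(S>x+u)$.
\end{proof}

We use the following result of Doney and Griffin~\cite[Thm.~1.1]{DG}. For $\alpha>0$,
\begin{equation}\label{eq:DG}
P(S>\cdot)\in\mathcal L^{(\alpha)}\iff N\in\mathcal L^{(\alpha)},\qquad\text{and then}\quad N(x)\sim\WH\phi(\alpha)P(S>x).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:over}(i)]
If $P(S>\cdot)\in\mathcal L^{(\alpha)}$, then~\eqref{eq:DG} and Lemma~\ref{lem:factor} show that $Z(x)+S'$ converges weakly to the exponential law with parameter $\alpha$. Hence $E[\te{-vZ(x)}]\phi(0)/\phi(v)\to\alpha/(\alpha+v)$, and the continuity theorem gives~\eqref{eq:zinf}.

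Conversely, let $Z(x)$ converge weakly and put $g(u)\doteq P(Z(\infty)+S'>u)$. Then $N(x+u)/N(x)\to g(u)$ at all continuity points $u>0$ of $g$. So $g(u+v)=g(u)g(v)$, first when $u$, $v$ and $u+v$ are continuity points, and then for all $u,v>0$ by right-continuity. The monotone function $g$ vanishes at infinity, and is positive near zero because $P(S>0)>0$. Thus $g(u)=\te{-\alpha u}$ with $0<\alpha<\infty$, and~\eqref{eq:DG} completes the proof.
\end{proof}

For the rest of this section, $X$ oscillates or drifts to $+\infty$. Let $\Lambda\doteq h\ZZ$ if $X$ is lattice with maximal span $h$, and $\Lambda\doteq\RR$ otherwise. By the Wiener--Hopf factorisation, $H$ is of the same lattice type as $X$. For $a\ge0$ and $v\in\RR$ put $k_a(v)\doteq P(K(v)\le a)$, noting that $K(v)=-v$ for $v<0$. Since $K(v)$ is the overshoot of $H$, renewal theory (see~\cite{BvHS}, \cite[Ch.~5]{Kyp} and~\cite[Ch.~XI]{Feller}) gives the following facts.
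\begin{itemize}
\item For each $a\ge0$, $k_a(v)$ has a limit $k_a(\infty)$ as $v\to\infty$ in $\Lambda$.
\item If $E[H(1)]=\infty$, then $k_a(v)\to0$ as $v\to\infty$ in $\RR$.
\item If $E[H(1)]<\infty$, then the family $\{K(v)\}_{v\ge0}$ is tight and $a\mapsto k_a(\infty)$ is a proper CDF. For $\Lambda=\RR$ its Laplace--Stieltjes transform is $\theta\mapsto\phi(\theta)/(\theta E[H(1)])$.
\end{itemize}

\begin{Prop}\label{prop:over}
For every $a\ge0$ we have $P(Z(x)\le a)\to k_a(\infty)$ as $x\to\infty$ in $\Lambda$.
\end{Prop}

\noindent\emph{Remark.} In the oscillating case the crossing of a high level is a rare event for a single excursion, so the statement is a ratio limit theorem. In particular, one must rule out that the reflection makes a direct jump from near zero to the level $x$ likely. The next two lemmas deal with the cases $E[H(1)]<\infty$ and $E[H(1)]=\infty$.

\begin{Lemma}\label{lem:tight}
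If $X$ oscillates and $E[H(1)]<\infty$, then $\lim_{b\to\infty}\limsup_{x\to\infty}P(Z(x)>b)=0$.
\end{Lemma}

\begin{proof}
Let $V$ be the renewal function of $H$, so that $V(x)\sim x/E[H(1)]$. For an independent exponential time $e(\lambda)$ with parameter $\lambda$, the strong Markov property gives
\[
P(X^*(e(\lambda))\le x)\ge E\big[\te{-\lambda\WH T(y)};\WH T(y)<T(x)\big]\,P(X^*(e(\lambda))\le x+y).
\]
By the Wiener--Hopf factorisation, the ratio of the two probabilities tends to $V(x)/V(x+y)$ as $\lambda\downarrow0$. Hence $P(\WH T(y)<T(x))\le V(x)/V(x+y)$, and
\begin{equation}\label{eq:ruin}
q(x,4x)=P(T(3x)<\WH T(x))\ge1/5\qquad\text{for large }x.
\end{equation}

Let $\sigma\doteq T(x)\wedge\WH T(x)$, and iterate this stopping time along the increments of $X$. The first upward exit occurs no earlier than $\tau(x)$. By~\eqref{eq:ruin} and Wald's identity, $E[\tau(x)]\le5E[\sigma]$. The event $\{Z(x)>3x\}$ requires a jump larger than $3x$ at time $\tau(x)$. On the other hand, such a jump during $[0,\sigma]$ must occur at $\sigma=T(x)$ and forces $K(x)>x$. By the compensation formula,
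\[
P(Z(x)>3x)\le\ovl\nu(3x)E[\tau(x)]\le5\,\ovl\nu(3x)E[\sigma]\le5P(K(x)>x)\to0.
\]
Now~\eqref{eq:cycle}, with the levels $x$ and $4x$ in place of $m$ and $x$, and~\eqref{eq:ruin} give
\[
P(Z(4x)>b)\le5\Big(P(Z(x)>3x)+\sup_{v\ge0}P(K(v)>b)\Big).
\]
The lemma follows from the tightness of $\{K(v)\}_{v\ge0}$.
\end{proof}

\begin{Lemma}\label{lem:ratio}
Let $X$ oscillate. For all $b,\epsilon>0$ there is $m\ge b$ such that $q(b,x)\le\epsilon\,q(u,x)$ whenever $m\le u\le x$.
\end{Lemma}

\begin{proof}
Let $\sigma_0\doteq0$ and $\sigma_{j+1}\doteq\inf\{t>\sigma_j:X(t)<X(\sigma_j)-b\}$. These times are a.s.\ finite. Fix an integer $k\ge2/\epsilon$. Choose $m\ge b$ so large that $P_m(X(\sigma_k)\ge b)\ge3/4$ and $q(b,m)\le\epsilon/4$. If $q(u,x)>1/4$, the claim follows from $q(b,x)\le q(b,m)$.

Suppose that $q(u,x)\le1/4$. Then $P_u(X(\sigma_j)\ge b,\,T(x)\ge\sigma_j)\ge3/4-q(u,x)\ge1/2$ for $j<k$. The events $\{X(\sigma_j)\ge b,\,\sigma_j\le T(x)<\sigma_{j+1}\}$, $0\le j<k$, are disjoint subsets of $\{T(x)<\WH T(0)\}$. By the strong Markov property, each has $P_u$-probability at least $q(b,x)/2$. Hence $q(u,x)\ge k\,q(b,x)/2$.
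\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:over}]
The strong Markov property at $\tau(m)$ gives, for $0<m\le x$,
\begin{equation}\label{eq:free}
\big|P(Z(x)\le a)-E[k_a(x-Y(\tau(m)))]\big|\le P(\WH T(m)<T(x-m)).
\end{equation}

\emph{Case 1: $X$ drifts to $+\infty$.} Let $x\to\infty$ and then $m\to\infty$ in~\eqref{eq:free}, and use $P(\WH T(m)<\infty)\to0$.

\emph{Case 2: $X$ oscillates and $E[H(1)]<\infty$.} Take $m=x-b$ with $0<b\in\Lambda$ fixed. The right-hand side of~\eqref{eq:free} tends to zero as $x\to\infty$. The expectation on the left equals $E[k_a(b-Z(x-b))]$, and differs from $k_a(\infty)$ by at most
\[
P(Z(x-b)>b/2)+\sup_{v\in\Lambda,\,v\ge b/2}|k_a(v)-k_a(\infty)|.
\]
Let $x\to\infty$ and then $b\to\infty$, and apply Lemma~\ref{lem:tight}.

\emph{Case 3: $X$ oscillates and $E[H(1)]=\infty$.} Fix $\epsilon\in(0,1/4)$. Since $k_a(v)=0$ for $v<-a$ and $k_a(v)\to0$ as $v\to\infty$, by~\eqref{eq:conc} we can choose $s$, and then $b$, such that
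\[
\sup_{z\in\RR}E[k_a(z-X(s))]\le\epsilon,\qquad P\Big(\sup_{r\le s}|X(r)|>b\Big)\le\epsilon.
\]
Take $m$ as in Lemma~\ref{lem:ratio}, and so large that $q(m,m+b+1)=P(T(b+1)<\WH T(m))>0$. Let $x$ be so large that $P(\WH T(x-2b)<T(2b))\le\epsilon$. We claim that
\begin{equation}\label{eq:small}
q(u,x;[0,a])\le4\epsilon\,q(u,x)\qquad\text{for }m\le u\le x-b.
\end{equation}

Under $P_u$, put $\xi\doteq X(s)-u$ and $A_1\doteq\{\sup_{r\le s}|X(r)-u|\le b\}$. Let $A_2$ be the event that $X(s+\cdot)-X(s)$ passes above $x-u-b$ before it passes below $-(u-b)$, and let $K'$ be the overshoot at this passage. The pair $(A_2,K')$ is independent of $(A_1,\xi)$. On $A_1\cap A_2$ the process $X$ stays in $[0,x]$ before this passage, and is then at $x-b+\xi+K'\ge x-2b$. From there it passes below $0$ before $T(x)$ with probability at most $\epsilon$, and it has $K(x)\le a$ with probability $k_a(b-K'-\xi)$. Integrating first over $(A_1,\xi)$, we obtain
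\[
q(u,x;(a,\infty))\ge(1-3\epsilon)P_u(A_2).
\]
Now $P_u(A_2)$ is at least the $P_u$-probability that $X$ passes above $x$ before it passes below $b$. This is at least $q(u,x)-q(b,x)\ge(1-\epsilon)q(u,x)$, and~\eqref{eq:small} follows.

By~\eqref{eq:cycle} and~\eqref{eq:small},
\begin{equation}\label{eq:last}
P(Z(x)\le a)\le4\epsilon+\frac{P(Y(\tau(m))>x-b)}{q(m,x)}.
\end{equation}
Put $w\doteq m+b+1$ and let $x>w$. The compensation formula bounds the numerator by $\ovl\nu(x-b-m)E[\tau(m)]$. A jump larger than $x-b-m$ from a point of $[w-1,x]$ lands above $x$, so the same formula gives
\[
q(m,x)\ge q(m,w)\,q(w,x)\ge q(m,w)\,\ovl\nu(x-b-m)\,E[\WH T(1)\wedge T(x-w)].
\]
The last expectation tends to $E[\WH T(1)]=\infty$. Hence the fraction in~\eqref{eq:last} tends to zero as $x\to\infty$. As $\epsilon$ is arbitrary, $P(Z(x)\le a)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:over}(ii)]
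For non-lattice $X$ this is Proposition~\ref{prop:over}. In the lattice case, if $w$ is the largest point of $\Lambda$ not exceeding $x$, then $Z(x)=Z(w)-(x-w)$. So again $Z(x)\to\infty$ in probability when $E[H(1)]=\infty$. There is no weak limit in the lattice case, since $Z(x)\in h\ZZ$ for $x\in h\ZZ$, while $Z(x)\in h\ZZ+h/2$ for $x\in h\ZZ+h/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weak}}
\label{sec:weak}

If $X$ drifts to $-\infty$, then $\ovl\rho(t)\to0$ and the theorem follows from Proposition~\ref{prop:upper}. Otherwise $Y(t)\to\infty$ in probability, so both sides of~\eqref{eq:AI} tend to zero when $a_1<\infty$. The only non-trivial case left is $a_1=\infty$, $0\le a_2<\infty$, $a_3<\infty$.

Let $0\le u<w$ be points of $\Lambda$ and let $a\ge0$. Under $P_u$ the overshoots $Z(w)$ and $K(w)$ agree on $\{T(w)<\WH T(0)\}$. The strong Markov property at $\WH T(0)$ gives
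\[
P_u(Z(w)\le a)-k_a(w-u)=E_u\big[P(Z(w)\le a)-k_a\big(w-X(\WH T(0))\big);\,\WH T(0)<T(w)\big].
\]
Since $X(\WH T(0))\le0$, Proposition~\ref{prop:over} implies that
\begin{equation}\label{eq:forget}
P_u(Z(w)\le a)\to k_a(\infty)\qquad\text{as }w-u\to\infty,\text{ uniformly in }u.
\end{equation}

Let $w$ be the largest point of $\Lambda$ not exceeding $x+y$. Then $\{Z(x+y)\le a_2\}=\{Z(w)\le a\}$, where $a=a_2$ if $\Lambda=\RR$, and otherwise $a$ is one of two lattice points determined by $a_2$. On the event $\{M(t,x)\le a_3\}$ and for large $y$, the level $w$ has not been crossed by time $t$, and $w-Y(t)\ge w-x-a_3\to\infty$. The Markov property at time $t$ and~\eqref{eq:forget} give
\[
P(Z(w)\le a,\,M(t,x)\le a_3)=k_a(\infty)P(M(t,x)\le a_3)+o(1).
\]
As $P(Z(w)\le a)=k_a(\infty)+o(1)$, this proves~\eqref{eq:AI}.\qed

\appendix
\section{Additional proofs}

\subsection{Proof of Corollary~\ref{cor:joint}}

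Since $X$ drifts to $-\infty$, we have $0<\ell<\infty$ and $\WH L(t)/t\to\ell$ a.s. The variable $\WH L(\tau(a))$ is exponential with parameter $N(a)$, and
\[
\{\WH L(t)<\WH L(\tau(a))\}\subset\{Y^*(t)\le a\}\subset\{\WH L(t)\le\WH L(\tau(a))\}.
\]
Hence, as in~\cite{DM,MP}, $P(Y^*(t)\le a)=\exp(-\ell tN(a))+o(1)$ uniformly in $a>0$. This gives the Gumbel limit, by~\eqref{eq:DG}, and the Fr\'echet limit. The limit of the overshoot comes from Theorem~\ref{thm:over} in part~(i). In part~(ii) it comes from Lemma~\ref{lem:factor} with $x=w$ and $u=zw$. Finally, $P(Y^*(t)>x+y)\to0$ in~(i) and $P(Y^*(t)>w)\to0$ in~(ii). So the censoring is asymptotically irrelevant, and Proposition~\ref{prop:upper} gives the independence.\qed

\subsection{Proof of Theorem~\ref{thm:tv}(iii)}
\label{app:mean}

Let $\mu\doteq-E[X(1)]\in(0,\infty)$. We first show that there are $a_0$ and $C_0$ such that
\begin{equation}\label{eq:stay}
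P\Big(\sup_{u\le C_0a}|X(u)|\le a\Big)\le P(X^*(C_0a)>a)\qquad\text{for all }a\ge a_0.
\end{equation}
Let $X_a\le X$ be obtained from $X$ by removing the upward jumps larger than $2a$, and let $\psi_a(\theta)\doteq\log E[\te{\theta X_a(1)}]$. For large $a_0$ and $a\ge a_0$, the process $-X_a$ is not a subordinator and $\mu_a\doteq-E[X_a(1)]\in[\mu,2\mu]$. So $\psi_a$ has a positive root $\gamma_a\le\gamma_{a_0}$. With $\sigma_X^2$ the Gaussian coefficient of $X$, write $\psi_a(\theta)/\theta=-\mu_a+g(\theta)+g_a(\theta)$, where
\[
g(\theta)\doteq\frac{\sigma_X^2\theta}{2}+\int_{(-\infty,0)}\frac{\te{\theta y}-1-\theta y}{\theta}\,\nu(\td y),\qquad
g_a(\theta)\doteq\int_{(0,2a]}\frac{\te{\theta y}-1-\theta y}{\theta}\,\nu(\td y).
\]
The function $g$ is non-decreasing with $g(0+)=0$, and $g_a(\lambda\theta)\le\lambda g_a(\theta)$ for $0<\lambda\le1$. As the mean is finite, $g_a(1/a)\le2a^{-1}\int_{(0,2a]}y^2\nu(\td y)\to0$. After increasing $a_0$, we therefore have $\gamma_aa\ge1$.

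Choose $\lambda\in(0,1/8]$ with $g(\lambda\gamma_{a_0})\le\mu/4$. Since $g_a(\gamma_a)\le2\mu$, the number $\theta\doteq\lambda\gamma_a$ satisfies $\psi_a(\theta)\le-\theta\mu/2$. Define $C_0$ by $\lambda(C_0\mu/2-1)=4$. The maximal inequality for the supermartingale $\te{\theta X_a}$ gives
\begin{equation}\label{eq:maximal}
P\Big(\sup_{u\ge C_0a}X_a(u)\ge-a\Big)\le\te{\theta a-\theta\mu C_0a/2}=\te{-4\gamma_aa}.
\end{equation}
A path confined to $[-a,a]$ has no jump larger than $2a$, so the left-hand side of~\eqref{eq:stay} is at most $\te{-4\gamma_aa}$. On the other hand, $X_a$ overshoots $a$ by at most $2a$. Optional stopping of the martingale $\te{\gamma_aX_a}$ thus gives $P(\sup_{u\ge0}X_a(u)>a)\ge\te{-3\gamma_aa}$. By~\eqref{eq:maximal}, the right-hand side of~\eqref{eq:stay} is at least $\te{-3\gamma_aa}-\te{-4\gamma_aa}\ge\te{-4\gamma_aa}$. This proves~\eqref{eq:stay}.

Put $\Theta_0(t)\doteq\inf_{a\ge0}\{P(X^*(t)>a)+a/t\}\le1$. For $a\ge a_0$ and $s\doteq2C_0a\le t$, inequalities~\eqref{eq:upper}, \eqref{eq:Gtail} and~\eqref{eq:stay} yield
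\[
\Delta(t)\le40\,C_0a/t+50\,P(X^*(t)>a).
\]
For all other $a$, the quantity $P(X^*(t)>a)+a/t$ is bounded away from zero when $t$ is large. Hence $\Delta=O(\Theta_0)$. By the law of large numbers there is $c>0$ with $D_t(a)\ge c\,(a\wedge t)$ for all large $a$, so $\Theta_0=O(\Theta)$. Proposition~\ref{prop:lower} now gives $\Delta\asymp\Theta\asymp\Theta_0$.

Under~\eqref{eq:cramer} we have $P(X^*(t)>a)\le\te{-\gamma a}$. By~\eqref{eq:sub}, there is $c>0$ such that $P(X^*(t)>a)\ge c^{a+1}$ for $a\le ct$ and large $t$. These two bounds give $\Theta_0(t)\asymp t^{-1}\log t$.\qed

\subsection{The logarithm in Theorem~\ref{thm:tv}(ii)}
\label{app:example}

We construct a process drifting to $-\infty$ for which
\begin{equation}\label{eq:example}
\Theta(t)=O\Big(\frac{\log\log t}{t}\Big)\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{t\,\Delta(t)}{\log t}>0.
\end{equation}
By the theorem of Mycielski and Kuratowski~\cite[Thm.~19.1]{Kechris}, there is a Cantor set $J\subset(1,2)$ such that $J\cup\{1\}$ is linearly independent over $\mathbb Q$. Let $X$ be a compound Poisson process whose upward jumps occur at rate one and have an atomless law on $J$. Its downward jumps have integer sizes, with $\nu((-\infty,-k))=1/\log(k+2)$ for integers $k\ge0$. Then $E[X(1)]=-\infty$ and $E[\te{\gamma X(1)}]=1$ for some $\gamma>0$. The classical Cram\'er estimate for random walks~\cite[Sec.~XII.5]{Feller} gives $P(S>x)\sim C_\gamma\te{-\gamma x}$ with $C_\gamma>0$.

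Take $a=\gamma^{-1}\log t$, so that $P(S>a)\le1/t$. On $\{S\le a\}$, the time $\WH T(a)$ comes no later than the first downward jump larger than $2a$. Hence $D_t(a)=O(\log\log t)$, which gives the first part of~\eqref{eq:example}.

Now let $x\doteq\gamma^{-1}\log t_0$ with $t_0$ large, and let $g$ be the time at which $Y$ last leaves zero before $\tau(x)$. Every value of $Y$ is an integer plus a finite sum of elements of $J$, and this representation is unique. Let $\Gamma$ be the $\sigma$-compact set of pairs $(y,z)$ such that $y$ and $x+z$ have representations with a common element of $J$. On $\{g\le t\le\tau(x)\}$ the jump at time $g$ is such an element, so $(Y(t),Z(x))\in\Gamma$. Two independent copies of $X$ a.s.\ have no upward jump size in common, so $\Gamma$ is a null set for $\Law(Y(t))\otimes\Law(Z(x))$. Therefore
\[
\Delta(t)\ge P(g\le t\le\tau(x))\qquad\text{for all }t>0.
\]

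By Corollary~\ref{cor:joint}(i), $P(t_0\le\tau(x)<2t_0)$ has a positive limit as $t_0\to\infty$. The interval $[g,\tau(x)]$ contains at least $x/2$ upward jumps. For small $\delta>0$, the probability that some subinterval of $[0,2t_0]$ of length $\delta x$ contains this many upward jumps is $O(t_0(4\mathrm e\delta)^{x/2})=o(1)$, by the Poisson tail bound. So, with probability bounded away from zero, $[g,\tau(x)]\cap[t_0/2,2t_0]$ has length at least $\delta x$. Hence $\int_{t_0/2}^{2t_0}\Delta(t)\,\td t\ge c\log t_0$ for some $c>0$, which proves the second part of~\eqref{eq:example}.\qed

\end{document}
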